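\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CA}{\mathscr A}
\newcommand{\CB}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\CE}{\mathscr E}
\newcommand{\CF}{\mathscr F}
\newcommand{\CG}{\mathscr G}
\newcommand{\CM}{\mathscr M}
\newcommand{\CV}{\mathscr V}
\newcommand{\ox}{\otimes}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\rk}{rk}

\title{The core groupoid suffices by a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Street proved that a category with a proper factorization system, suitable
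idempotents, and finitely many subobjects of each object is linearly Morita
equivalent to its core groupoid. We give a short proof from the definitions.
Once factorization is used to identify its domain with its codomain, each
component of the counit is the identity minus a nilpotent operator.
We also show that Street's hypotheses are necessary.
\end{abstract}

\tableofcontents

\section*{Introduction}

Take a finite field $\mathbb F$ and a commutative ring $R$ in which the
characteristic of $\mathbb F$ is invertible. A functor from finite dimensional
$\mathbb F$-vector spaces to $R$-modules then amounts to a sequence of
representations of the groups $\mathrm{GL}_n(\mathbb F)$. This is Kuhn's theorem
\cite{Kuhn}, and it rests on idempotents found by Kov\'acs \cite{Kovacs}.
Street \cite{Street} extracted a general statement from it. For a category $\CF$
with a proper factorization system and core groupoid $\CG$, he defined modules
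$M$ and $E$ between the linearizations $R\CF$ and $R\CG$. He showed that they form
an adjoint equivalence when $\CF$ has idempotents $p_C$ like those of Kov\'acs and
each object has finitely many subobjects.

Two routes to results of this kind are in the literature. Street obtains the
adjunction $E\dashv M$ by splitting a pair of idempotent 2-morphisms which are
mates. He makes the counit a split epimorphism by an induction and several uses of
the Yoneda Lemma, and then makes it invertible by a theorem on the density of strong
generators. Kuhn shows that the idempotents cut out a family of small projective
generators of the functor category, calculates the morphisms between them, and
applies the Morita theorem for rings with several objects. The second route is also
the one taken for generalized Reedy categories by Di, Li and Liang
\cite[Section 4]{DLL} and by Li \cite[Section 2]{Li}.

The proof given here inverts the counit directly. The counit sends $m\ox e$ to
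$mp_Ce$, and $m\ox e$ may be identified with the morphism $me$. So the counit is
$1-N$, where
\[
N(me)=m(1-p_C)e .
\]
Every term on the right has a smaller image than $me$. Hence $N$ is nilpotent, and
$1+N+N^2+\cdots$ is the required inverse. No mates, generating families, density
theorem or Morita theorem are needed, and injectivity and surjectivity come in one
step. Sections~\ref{sec:fact}--\ref{sec:main} contain the whole argument, including
the construction of the adjunction.

The ingredients have the following sources. The modules, the formulas for the unit
and counit, and Lemma~\ref{lem:unit} are Street's, and the shrinking of images is
what drives his induction. He also records the identification of $m\ox e$ with $me$,
but sets it aside as a ``non-proof'' because it is neither natural on $\CF$ nor the
counit. Kuhn uses the same identification, and inserts the idempotents into it, in
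decomposing the representable functors. Triangular changes of basis are familiar from
the work of Solomon \cite{Solomon} on semilattices and Steinberg \cite{Steinberg} on
inverse semigroups. What we add is the observation that Street's discarded
isomorphism and his counit differ by a unipotent operator, so that the rest of the
apparatus can be dropped.

\section{Factorizations and rank}\label{sec:fact}

Throughout, $\CF$ is a category (small, in a larger universe if need be) with a
\emph{proper factorization system} $(\CE,\CM)$ in the sense of \cite{FreydKelly}.
Thus $\CE$ is a class of epimorphisms and $\CM$ a class of monomorphisms, each
containing the invertible morphisms and closed under composition, such that
\begin{itemize}
\item every morphism has a \emph{factorization} $me$ with $m\in\CM$ and $e\in\CE$;
\item each equation $mh=ke$ with $m\in\CM$ and $e\in\CE$ has a \emph{diagonal} $w$,
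meaning that $we=h$ and $mw=k$.
\end{itemize}
If $f\in\CE\cap\CM$, a diagonal for $f1=1f$ is an inverse for $f$. So $\CE\cap\CM$
is the \emph{core groupoid} $\CG$, which consists of all objects and all invertible
morphisms of $\CF$. The next lemma is standard.

\begin{lemma}\label{lem:standard}
\textup{(a)} If $hf\in\CM$ then $f\in\CM$. If $hf\in\CE$ then $h\in\CE$.

\textup{(b)} If $me=m'e'$ are two factorizations then $m'=mg$ and $e=ge'$ for some
$g\in\CG$.
\end{lemma}

\begin{proof}
(a) Suppose $hf\in\CM$ and factorize $f=me$. A diagonal for $(hf)1=(hm)e$ is a left
inverse for the epimorphism $e$. So $e$ is invertible and $f\in\CM$. The other
statement is dual.

(b) Take $g$ to be a diagonal. By (a), it lies in both $\CM$ and $\CE$.
\end{proof}

An \emph{$\CM$-subobject} of $C$ is an isomorphism class of members of $\CM$ with
codomain $C$. Write $s(C)$ for the number of these. If $f$ has a factorization
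$A\xra{e}C\xra{m}B$, put $\rk f=s(C)\ge 1$. By Lemma~\ref{lem:standard}(b), this
\emph{rank} depends only on $f$.

\begin{lemma}\label{lem:rank}
Let $A\xra{e}C\xra{m}B$ be a factorization with $s(B)$ finite. Then
$\rk(me)\le s(B)$, and $\rk(mue)<\rk(me)$ for every $u:C\to C$ not in $\CE$.
\end{lemma}

\begin{proof}
Composition with a member of $\CM$ is injective on $\CM$-subobjects, so
$s(C)\le s(B)$. Factorize $u$ as $C\xra{d}D\xra{n}C$. Then $n\notin\CE$, since
$u\notin\CE$. By Lemma~\ref{lem:standard}(a), no composite $nk$ is invertible, so
composition with $n$ misses the subobject $1_C$. As $mue=(mn)(de)$ is a
factorization, $\rk(mue)=s(D)<s(C)$.
\end{proof}

\section{The two modules and their composites}\label{sec:modules}

Fix a commutative ring $R$ and let $\CV$ be its category of modules. The $R$-linear
category $R\CF$ has the objects of $\CF$, and $R\CF(A,B)$ is the free $R$-module on
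$\CF(A,B)$; likewise for $R\CG$.

A \emph{module} $H:\CA\to\CB$ between $R$-linear categories is a linear functor
$\CB^{\mathrm{op}}\ox\CA\to\CV$. We picture an element of $H(B,A)$ as an arrow from
$B$ to $A$ and write both actions by juxtaposition. The composite of $H$ with
$K:\CB\to\CC$ is given by
\[
(K\circ H)(C,A)=\int^{B}H(B,A)\ox K(C,B),
\]
that is, by the direct sum over $B$ modulo the relations $xb\ox y=x\ox by$ for
morphisms $b$ of $\CB$. The identity modules are the hom functors. This is the
bicategory $\mathfrak R$.

Street's modules $M:R\CF\to R\CG$ and $E:R\CG\to R\CF$ are the quotients
\[
M(C,B)=R\CF(C,B)/\langle f : f\notin\CM\rangle ,\qquad
E(A,C)=R\CF(A,C)/\langle h : h\notin\CE\rangle ,
\]
where $A,B\in\CF$ and $C\in\CG$. The actions are by composition, and
Lemma~\ref{lem:standard}(a) shows that they pass to the quotients. Unwinding the
definitions gives the following presentations.
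\begin{itemize}
\item $(M\circ E)(C,D)$ has a generator $h\ox f$ for each pair
$C\xra{f}B\xra{h}D$ in $\CF$. The relations are $h\ox f=0$ if $f\notin\CM$ or
$h\notin\CE$, and $hk\ox f=h\ox kf$ for \emph{arbitrary} $k$.
\item $(E\circ M)(A,B)$ has a generator $f\ox h$ for each pair
$A\xra{h}C\xra{f}B$ in $\CF$. The relations are $f\ox h=0$ if $f\notin\CM$ or
$h\notin\CE$, and $fg\ox h=f\ox gh$ for \emph{invertible} $g$.
\end{itemize}

\begin{lemma}\label{lem:unit}
The formula $\eta(g)=g\ox 1=1\ox g$ defines an invertible module morphism
$\eta:1_{R\CG}\to M\circ E$.
\end{lemma}

\begin{proof}
The two expressions for $\eta(g)$ show that $\eta$ respects both actions. A generator
$h\ox f$ equals both $hf\ox 1$ and $1\ox hf$, so it is $\eta(hf)$ if
$hf\in\CE\cap\CM$ and is zero otherwise. Thus $\eta$ is surjective. For a left
inverse, send $h\ox f$ to $hf$ if this is invertible, and to $0$ otherwise. This
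respects the relations, since an invertible $hf$ has $f\in\CM$ and $h\in\CE$ by
Lemma~\ref{lem:standard}(a).
\end{proof}

\begin{lemma}\label{lem:kappa}
For each $A$ and $B$, there is a surjective linear map
\[
\kappa:R\CF(A,B)\to(E\circ M)(A,B)
\]
with $\kappa(me)=m\ox e$ for all factorizations $me$.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:standard}(b), we have
$m'\ox e'=mg\ox e'=m\ox e$, so $\kappa$ is well defined. Every nonzero generator is
a value of $\kappa$.
\end{proof}

No naturality is claimed for $\kappa$, and none will be needed.

\section{The equivalence}\label{sec:main}

In this section we assume the following condition from \cite[Section 3]{Street}.

\medskip
\noindent\textbf{Idempotent Axiom.} Elements $p_C\in R\CF(C,C)$ are given, one for
each object $C$, with these properties:
\begin{itemize}
\item[p0.] each $p_C$ is idempotent;
\item[p1.] $fp_C=0$ for every $f:C\to B$ not in $\CM$;
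\item[p2.] $p_Ch=0$ for every $h:A\to C$ not in $\CE$;
\item[p3.] $gp_C=p_Dg$ for every invertible $g:C\to D$;
\item[p4.] $1_C-p_C$ is a linear combination of morphisms lying in neither $\CE$ nor
$\CM$.
\end{itemize}

\begin{lemma}\label{lem:counit}
The formula $\varepsilon(f\ox h)=fp_Ch$, for $A\xra{h}C\xra{f}B$, defines a module
morphism $\varepsilon:E\circ M\to 1_{R\CF}$. It is the counit of an adjunction
$E\dashv M$ with unit $\eta$.
\end{lemma}

\begin{proof}
Conditions p1, p2 and p3 say exactly that the formula respects the relations of
$(E\circ M)(A,B)$. It respects both actions because composition is associative.
The composites in the two triangle identities act on $m\in M(C,B)$ and
$e\in E(A,C)$ by
\[
m\mapsto m\ox 1_C\ox 1_C\mapsto mp_C ,\qquad
e\mapsto 1_C\ox 1_C\ox e\mapsto p_Ce .
\]
By p4, $p_C$ has the same class as $1_C$ in $M(C,C)$ and in $E(C,C)$. So both
composites are identities.
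\end{proof}

The unit and counit are those of \cite{Street}, so this is the same adjunction.

\begin{theorem}[Street]\label{thm:main}
Let $\CF$ have a proper factorization system $(\CE,\CM)$ satisfying the Idempotent
Axiom over a commutative ring $R$, and suppose every object has finitely many
$\CM$-subobjects. Then $E\dashv M$ is an adjoint equivalence $R\CF\simeq R\CG$ in
$\mathfrak R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:unit}, only the counit remains to be inverted. Fix $A$ and $B$, and
let $N$ be the operator $1-\varepsilon\kappa$ on $R\CF(A,B)$. For a factorization
$A\xra{e}C\xra{m}B$, we have
\[
N(me)=m(1_C-p_C)e .
\]
By p4 and Lemma~\ref{lem:rank}, this is a linear combination of morphisms of smaller
rank than $me$. All ranks lie between $1$ and $s(B)$, so $N^{s(B)}=0$. Therefore
$\varepsilon\kappa=1-N$ is invertible. Since $\kappa$ is surjective, both $\kappa$
and $\varepsilon$ are invertible, and
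\[
\varepsilon^{-1}=\kappa\,\bigl(1+N+\dots+N^{s(B)-1}\bigr). \qedhere
\]
\end{proof}

A functor $\CF\to\CV$ is the same thing as a module from $R\CF$ to the one-object
category $R$, and similarly for $\CG$. Hence:

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, the assignments $T\mapsto T\circ M$
and $F\mapsto F\circ E$ are mutually inverse equivalences between $[\CG,\CV]$ and
$[\CF,\CV]$.
\end{corollary}

\begin{example}
Let $\CF$ be the category of finite sets and partial injections, with $\CM$ the
total ones and $\CE$ the surjective ones. Writing $\iota_U$ for the partial identity
on $U\subseteq C$, we may take $p_C=\prod_{c\in C}(1_C-\iota_{C\setminus\{c\}})$.
Regard partial injections as sets of pairs. Then
\[
(1-N)f=\sum_{f'\subseteq f}(-1)^{|f\setminus f'|}f' ,\qquad
(1-N)^{-1}f=\sum_{f'\subseteq f}f' .
\]
Here the geometric series is the M\"obius inversion used in \cite{Solomon,Steinberg}.
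\end{example}

\section{Necessity of the hypotheses}

The presentations of Section~\ref{sec:modules} also yield a converse to
Theorem~\ref{thm:main}. For generalized Reedy categories with finite homsets, related
necessary and sufficient conditions are given by Li \cite{LiHom,Li}.

\begin{proposition}
Let $R\ne 0$, and let $\CF$ have a proper factorization system for which $M$ is an
equivalence in $\mathfrak R$. Then the Idempotent Axiom holds and every object has
finitely many $\CM$-subobjects.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:unit} did not use the axiom. So $E$ is an inverse for $M$, and $\eta$
is the unit of an adjoint equivalence, with counit $\varepsilon$ say. Put
$p_C=\varepsilon(1_C\ox 1_C)$. Naturality gives $\varepsilon(f\ox h)=fp_Ch$, so the
relations of $E\circ M$ give p1, p2 and p3. The triangle identities, calculated as in
Lemma~\ref{lem:counit}, show that $1_C-p_C$ vanishes in both $M(C,C)$ and $E(C,C)$,
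which is p4. Then $(1_C-p_C)p_C=0$ by p1, which is p0.

As $\varepsilon$ is surjective, there is a finite sum
$1_B=\sum_i r_i\,m_ip_{C_i}e_i$ with $r_i\in R$, $m_i\in\CM$ and $e_i\in\CE$. For any
$n:C\to B$ in $\CM$, it follows that
\[
np_C=\sum_i r_i\,m_ip_{C_i}(e_in)p_C=\sum_{i\,:\,e_in\in\CG}r_i\,m_i(e_in)p_C ,
\]
using p1 and p2 to discard terms, and p3 and p0 to simplify the rest. In $M(C,B)$,
which is free on $\CM(C,B)$, this reads
$n=\sum_{i\,:\,e_in\in\CG}r_i\,m_i(e_in)$. So $n$ represents the same subobject as
one of the finitely many $m_i$.
\end{proof}

\end{document}
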